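\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\uhr}{{\restriction}}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Lebesgue Pettis integral property]{The space $\ell^\infty$ can fail the Lebesgue Pettis integral property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that consistently there is a bounded, scalarly Lebesgue measurable function from $[0,1]$ to $\ell^\infty$ which is not Pettis integrable. Fremlin and Talagrand proved in 1979 that Martin's axiom excludes such a function, so its existence is independent of ZFC. In our model there is also a separable, convex, uniformly bounded, pointwise compact set of Lebesgue measurable functions on which the integral is not pointwise continuous. The model comes from an $\aleph_2$-iteration of a creature forcing. The function is the product of a Toeplitz matrix and a random sequence of zeroes and ones.
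\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\mu$ be a complete probability measure and let $\varphi$ be a bounded function from its underlying set to a real Banach space $E$. We call $\varphi$ \emph{scalarly measurable} if $x^*\circ\varphi$ is measurable for all $x^*\in E^*$. It is \emph{Pettis integrable} if, in addition, for each measurable set $C$ there is $x_C\in E$ with
\[
x^*(x_C)=\int_C x^*\circ\varphi\;d\mu\qquad\text{for all }x^*\in E^*.
\]
Following Edgar \cite{Ed}, $E$ has the \emph{$\mu$-Pettis integral property}, or $\mu$-PIP, if all bounded scalarly measurable functions into $E$ are Pettis integrable.

\smallskip

Fremlin and Talagrand \cite{FT} found a non-perfect measure $\mu$ for which $\ell^\infty$ fails the $\mu$-PIP. They also proved that under Martin's axiom $\ell^\infty$ has the PIP for Lebesgue measure. Our question is whether the second result is a theorem of ZFC.

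It is a question about pointwise limits of measurable functions. By Fremlin \cite{Fr}, a pointwise compact set $K$ of Lebesgue measurable functions on $[0,1]$ is compact in measure. Talagrand \cite[Chapter 9]{Ta} showed more, assuming that fewer than $2^{\aleph_0}$ null sets cannot cover $[0,1]$: if $K$ is also separable and uniformly bounded, then $K$ is what he calls stable, and therefore the integral is pointwise continuous on $K$. The Lebesgue PIP of $\ell^\infty$ is a consequence of this continuity.

The closest earlier work is that of Shelah and Fremlin \cite{SF}. They forced a closed null set $H\subseteq[0,1]^2$ such that $H^{-1}[D]$ has inner measure one whenever $D$ has outer measure one, and deduced that a separable $K$ need not be stable. Their example does not refute the continuity of the integral or the Lebesgue PIP of $\ell^\infty$. As far as we know, it has remained open whether these two statements need an additional axiom. We show that both do.

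\begin{maintheorem}
It is consistent relative to ZFC that there are Borel functions $f_n\colon[0,1]\to[0,1]$, $n\in\omega$, such that, with $\varphi(t)=\langle f_n(t):n\in\omega\rangle$,
\begin{itemize}
\item[(1)] $\lim_n\int_0^1 f_n(t)\,dt=0$,
\item[(2)] for some free ultrafilter $\mathcal U$ on $\omega$ we have $\lim_{\mathcal U}f_n(t)=1$ for all $t$,
\item[(3)] if $x^*\in(\ell^\infty)^*$ vanishes on $c_0$, then $x^*\circ\varphi$ is constant almost everywhere.
\end{itemize}
Such a $\varphi$ is scalarly measurable and not Pettis integrable.
\end{maintheorem}

Our method resembles that of Mildenberger and Shelah \cite{MS}. They tame a random sequence of zeroes and ones by averaging it over blocks, that is, by multiplying it with a Toeplitz matrix. To this end they refine a condition of a creature forcing, level by level, so that the exceptional probabilities are summable. Both steps have analogues here, with a different forcing. In Section~\ref{S2} a refinement yields a model in which every real is coded by two points of any given non-null set. In Section~\ref{S3} block averages turn sets that are approximately closed under the decoding into functions whose limits respect the decoding exactly. All such limits are then almost everywhere constant.

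\smallskip

A set is \emph{non-null} if it has positive outer measure. In forcing, $q\geq p$ means that $q$ is stronger than $p$. For iterations of proper forcing we refer to \cite{Ab,Sh}.

\section{A forcing with covering creatures}\label{S1}

In this section we define the forcing $Q$ and estimate how much norm is lost when a name is decided. It is a tree creature forcing of the kind studied in \cite{RS}. Norms that measure covering were already used in \cite{SF}; see also \cite[Section 7.3]{BJ} for related forcings. We prove all that we need about $Q$.

\begin{definition}\label{1.1}
a) Let $M_0=1$. By recursion on $k$ we set
\begin{gather*}
\pi_k=\prod_{j<k}|L_j|,\qquad w_k=\pi_k^{k+1},\qquad m_k=(k+1)4^{w_k},\qquad \beta_k=8M_km_kw_k,\\
n_k=2^{\beta_k^k},\qquad L_k=\{S\subseteq n_k:|S|\leq2^{-k-1}n_k\},\qquad M_{k+1}=8M_kn_k^{w_k}.
\end{gather*}
For an integer $N$ let $\eps(k,N)=2^{-\beta_k^{k-N}}$.

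b) For $C\subseteq L_k$ let
\[
\|C\|=\min\{|I|/n_k: I\subseteq n_k\text{ and no }S\in C\text{ includes }I\}.
\]

c) A \emph{tree} is a non-empty set $T\subseteq\bigcup_k\prod_{j<k}L_j$ that is closed under initial segments and has no maximal node. For $t\in T$ let $\suc_T(t)=\{S:t^\frown S\in T\}$, and let $T^{[t]}$ consist of the nodes of $T$ comparable with $t$. For $h\colon\omega\to(0,\infty)$, the tree $T$ is \emph{$(k,h)$-large} if
\[
\|\suc_T(t)\|\geq h(|t|)\qquad\text{for all $t\in T$ of length }|t|\geq k.
\]
We call $h$ \emph{moderate} if $h\leq\eps(\cdot,N)$ for some $N$.

d) $Q$ is the set of trees $T$ such that for every $N$ there is $k$ for which $T$ is $(k,\eps(\cdot,N))$-large. Subtrees are stronger.
\end{definition}

The norm is monotone, and $\|\emptyset\|=0$. Taking unions of witnesses, we get for $C,C'\subseteq L_k$ and $I\subseteq n_k$
\begin{gather}
\|C\cup C'\|\leq\|C\|+\|C'\|,\label{sub}\\
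\|\{S\in C:I\subseteq S\}\|\geq\|C\|-|I|/n_k.\label{cover}
\end{gather}
Every tree is $(0,\eps(\cdot,0))$-large, because $\eps(k,0)=1/n_k$. The full tree is in $Q$, because $\|L_k\|\geq2^{-k-1}\geq\eps(k,N)$ for $k>N$. Finite unions of conditions are conditions. Finally, $\eps(k,N+1)/\eps(k,N)$ tends to infinity with $k$. So a subtree of a condition is a condition if its norms are smaller by at most a constant factor.

\begin{lemma}\label{1.2}
Let $h$ be moderate and let $T\in Q$ be $(k,h)$-large. Let $D_i$, $i<R<\omega$, be open subsets of $Q$ whose union is dense above $T$. Then for each $t\in T$ of length $k$ there are $i<R$, $\ell\geq k$ and a $(k,h/(R+1))$-large condition $T'\subseteq T^{[t]}$ such that $T'^{[s]}\in D_i$ for all $s\in T'$ of length $\ell$.
\end{lemma}

\begin{proof}
Call a node $u\in T$ with $|u|\geq k$ \emph{$i$-good} if the conclusion holds for $i$, with $u$ and $|u|$ in place of $t$ and $k$. Call it \emph{bad} if it is $i$-good for no $i$. Since $D_i$ is open, the level $\ell$ can always be increased.

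If the set of $S$ for which $u^\frown S$ is $i$-good has norm at least $h(|u|)/(R+1)$, then the union of the witnessing trees shows that $u$ is $i$-good. So by \eqref{sub}, for bad $u$ the set of $S$ with $u^\frown S$ bad has norm at least
\[
\|\suc_T(u)\|-\frac{R}{R+1}h(|u|)\geq\frac{\|\suc_T(u)\|}{R+1}.
\]
Suppose that $t$ is bad. Then there is a condition $T^*\subseteq T^{[t]}$ all of whose nodes of length at least $k$ are bad. Take $T'\subseteq T^*$ in some $D_i$. As $h$ is moderate, $T'$ is $(k',h)$-large for some $k'\geq k$. Now any $u\in T'$ of length $k'$ is $i$-good, as witnessed by $T'^{[u]}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{1.3}
$Q$ is proper.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be a countable elementary submodel of a large $H(\chi)$, let $T_0\in Q\cap\mathfrak M$, and let $D_n$, $n\in\omega$, list the open dense subsets of $Q$ in $\mathfrak M$. Given $T_n\in\mathfrak M$, choose $k_n$, above all earlier $k_j$, such that $T_n$ is $(k_n,\eps(\cdot,n))$-large. In $\mathfrak M$ apply Lemma~\ref{1.2} with $R=1$ to each node of length $k_n$, and let $T_{n+1}$ be the union of the resulting trees. Then $T_{n+1}$ has the same nodes of length at most $k_n$ as $T_n$, it is $(k_n,\eps(\cdot,n)/2)$-large, and $D_n\cap\mathfrak M$ is predense above it. In $\bigcap_nT_n$, a node of length $j\in[k_n,k_{n+1})$ has the same successors as in $T_{n+1}$. So $\bigcap_nT_n$ is a condition, and it is generic for $\mathfrak M$.
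\end{proof}

Let $\langle P_\gamma:\gamma\leq\omega_2\rangle$ be the countable support iteration of $Q$, and let $P=P_{\omega_2}$. We write $\dot S_\xi$ for the generic branch added at coordinate $\xi$. It is a member of $\prod_kL_k$.

\begin{definition}\label{1.4}
Let $p,q\in P_\gamma$, let $F\subseteq\gamma$ be finite, and let $\bar h=\langle h_\xi:\xi\in F\rangle$.
\begin{itemize}
\item[(1)] $p$ is \emph{$(F,k,\bar h)$-large} if for each $\xi\in F$, $p\uhr\xi$ forces that $p(\xi)$ is $(k,h_\xi)$-large.
\item[(2)] $p\leq_{F,k}q$ if $p\leq q$ and for each $\xi\in F$, $q\uhr\xi$ forces that $p(\xi)$ and $q(\xi)$ have the same nodes of length at most $k$.
\end{itemize}
For a number $K$ we write $\bar h/K$ for $\langle h_\xi/K:\xi\in F\rangle$.
\end{definition}

\begin{lemma}\label{1.5}
Let $p\in P_\gamma$ be $(F,k,\bar h)$-large, with all $h_\xi$ moderate. Let $Z$ be a set, let $c$ be a colouring of $Z$ with at most $R$ colours, and let $p\Vdash\dot\tau\in\check Z$. Put $w=\pi_k^{|F|}$. Then there are $q$ and a finite $E\subseteq Z$ such that
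\begin{itemize}
\item[$(\alpha)$] $p\leq_{F,k}q$, and $q$ is $(F,k,\bar h/(2R^w))$-large,
\item[$(\beta)$] $q\Vdash\dot\tau\in\check E$, and $c$ takes at most $w$ values on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|F|$, for all other data simultaneously. If $F=\emptyset$, let $q\geq p$ decide $\dot\tau$. Otherwise let $\xi=\max F$. Call $(r,z)$ a \emph{witness} if $p\leq r\in P_\gamma$, $z\in Z$ and $r\Vdash\dot\tau=\check z$. Let $Z'$ be the set of all non-empty finite sets $x$ of triples $(s,r,z)$ such that $s$ is a node of the full tree, $(r,z)$ is a witness, and
\[
c'(x)=\{c(z):(s,r,z)\in x\}
\]
has at most $\pi_k$ elements. The colouring $c'$ of $Z'$ has at most $R^{\pi_k}$ colours.

Work for the moment in $V[G_\xi]$, where $p\uhr\xi\in G_\xi$. For each colour $i$ of $c$, let $D_i$ be the set of $T\in Q$ such that some witness $(r,z)$ satisfies $c(z)=i$, $r\uhr\xi\in G_\xi$ and $T\subseteq r(\xi)$. These sets are open. Their union is dense above $p(\xi)$, because the conditions deciding $\dot\tau$ are dense above $p$. We apply Lemma~\ref{1.2} to each of the at most $\pi_k$ nodes of $p(\xi)$ of length $k$, with a common level $\ell$, and take the union of the trees. This gives $T^*\in Q$ and $x\in Z'$ such that
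\begin{itemize}
\item[(i)] $T^*\subseteq p(\xi)$ has the same nodes of length at most $k$ as $p(\xi)$ and is $(k,h_\xi/(R+1))$-large,
\item[(ii)] the first entries of the triples in $x$ list one level of $T^*$ without repetition,
\item[(iii)] if $(s,r,z)\in x$, then $r\uhr\xi\in G_\xi$ and $T^{*[s]}\subseteq r(\xi)$.
\end{itemize}

Back in $V$, let $\dot T^*$ and $\dot x$ be $P_\xi$-names for these objects. We apply the induction hypothesis to $p\uhr\xi$, $F\setminus\{\xi\}$, $c'$ and $\dot x$. It gives a condition $q\uhr\xi$ and a finite $E'\subseteq Z'$ on which $c'$ takes at most $\pi_k^{|F|-1}$ values. The factor lost in the norms is
\[
2(R^{\pi_k})^{\pi_k^{|F|-1}}=2R^w.
\]
Let $q(\xi)=\dot T^*$. By (ii), exactly one triple $(s,r,z)\in\dot x$ has $s\subseteq\dot S_\xi$. Call it the selected triple. For $\xi<\eta<\gamma$ let $q(\eta)$ be a name for the value of $r(\eta)$, where $r$ comes from the selected triple. Only finitely many $r$ occur in members of $E'$, and outside their supports we take $q(\eta)$ to be trivial. So $q$ has countable support.

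Let $\xi<\eta\leq\gamma$ and $q'\geq q\uhr\eta$. We can strengthen $q'\uhr(\xi+1)$ so that, for some triple $(s,r,z)$, the condition $q'\uhr\xi$ forces $(s,r,z)\in\dot x$ and $q'(\xi)\subseteq\dot T^{*[s]}$. By (iii) we can also arrange $q'\uhr\xi\geq r\uhr\xi$. This triple is then the selected one, and induction on the coordinates gives $q'\geq r\uhr\eta$. So such conditions $q'$ are dense above $q\uhr\eta$.

For $\eta<\gamma$ this shows $q\uhr\eta\Vdash q(\eta)\geq p(\eta)$, since $r\geq p$. Together with (i) and $R+1\leq2R^w$ we obtain $(\alpha)$. For $\eta=\gamma$ it shows $q\Vdash\dot\tau\in\check E$, where $E$ is the set of all $z$ occurring in members of $E'$. On $E$ the colouring $c$ takes at most $\pi_k\cdot\pi_k^{|F|-1}=w$ values.
\end{proof}

\section{The effect of the iteration on non-null sets}\label{S2}

\begin{definition}\label{2.1}
Let $X_k=\{a\subseteq n_k:|a|=n_k/2\}$. We give
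\[
X=\prod_kX_k\qquad\text{and}\qquad Y=\prod_kn_k
\]
the products of the uniform probability measures. By $(\otimes)$ we denote the following statement:
\begin{quote}
If $A\subseteq X$ and $B\subseteq Y$ are non-null, then there are $a\in A$ and $b\in B$ such that $b(k)\in a(k)$ for all but finitely many $k$.
\end{quote}
\end{definition}

This is a statement of the same type as the one forced in \cite{SF}. We need it for this particular relation, because replacing $a(k)$ by its complement preserves the measure and reverses the truth value of ``$b(k)\in a(k)$''.

\begin{mainlemma}\label{2.2}
Assume that
\begin{itemize}
\item[(A)] $p\in P$ and $k^*<\omega$,
\item[(B)] $\dot b$ is a $P$-name for a member of $Y$,
\item[(C)] $p$ forces that $\dot b(k)\notin\dot S_0(k)$ for all $k\geq k^*$.
\end{itemize}
Then for almost every $a\in X$ there is $q\geq p$ which forces that $\dot b(k)\in a(k)$ for all but finitely many $k$.
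\end{mainlemma}

\begin{proof}
For a sequence $\bar g$ of functions $g_\xi\colon\omega\to\omega$, let $\eps(\bar g)$ be the sequence of the functions $j\mapsto\eps(j,g_\xi(j))$. For $k\geq k^*$, a \emph{$k$-state} is a triple $(r,F,\bar g)$ such that
\begin{itemize}
\item[(i)] $r\geq p$, $0\in F\subseteq\omega_2$ and $|F|\leq k$,
\item[(ii)] $\bar g=\langle g_\xi:\xi\in F\rangle$ consists of bounded functions, and $2\leq g_0(j)<j$ for $j\geq k$,
\item[(iii)] $r$ is $(F,k,\eps(\bar g)/M_k)$-large.
\end{itemize}
By (ii), the functions in (iii) are moderate. Until the end of Subclaim 3 we fix a $k$-state $(r,F,\bar g)$ and a \emph{task} $(\zeta,N)\in\omega_2\times\omega$. We omit the index $k$ from $M_k,m_k,w_k,\beta_k$.

\medskip

\noindent Subclaim 1: Let $F'=F\cup\{\zeta\}$. There are $r'\geq_{F',k}r$ and $\bar g'=\langle g'_\xi:\xi\in F'\rangle$ satisfying (ii) such that $g'_\xi\geq g_\xi$ for $\xi\in F$, $g'_\zeta(j)\geq N$ for all large $j$, and $r'$ is $(F',k,\eps(\bar g')/(2M))$-large.

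\smallskip

Why? Let $\dot\ell$ be a $P_\zeta$-name for a number such that $r(\zeta)$ is $(\dot\ell,\eps(\cdot,N))$-large. Apply Lemma~\ref{1.5} with one colour to $r\uhr\zeta$, $F\cap\zeta$ and $\dot\ell$. At the cost of a factor 2 we get $r'\uhr\zeta$ and a number $\ell>N$ with $r'\uhr\zeta\Vdash\dot\ell\leq\ell$. From coordinate $\zeta$ on, let $r'$ agree with $r$. If $\zeta\notin F$, put $g_\zeta=0$, and recall that every tree is $(0,\eps(\cdot,0))$-large. Now set $g'_\zeta(j)=\max(g_\zeta(j),N)$ for $j\geq\ell$, and leave all other values unchanged.

\medskip

Call $q$ a \emph{continuation} if
\begin{itemize}
\item[(iv)] $r\leq_{F',k}q$, and $(q,F',\bar g')$ is a $(k+1)$-state,
\item[(v)] for $\xi\in F'$, $q\uhr\xi$ forces that all $t\in q(\xi)$ of length $k$ satisfy
\[
\|\suc_{q(\xi)}(t)\|\geq\eps\bigl(k,\min(g'_\xi(k),g'_0(k))-1\bigr).
\]
\end{itemize}
We set $e=\beta^{k-g'_0(k)}$ and $R=4^e$. By (ii), $\beta\leq e$ and $2e\leq\beta^k$. So $R$ divides $n_k$. Since $8Mmw=\beta\leq2^e$, we have
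\begin{equation}\label{few}
\frac{mw}{R}\leq\frac{2^{-e}}{8M}.
\end{equation}
An \emph{equipartition} is a map $\rho\colon n_k\to R$ whose fibres all have size $n_k/R$.

\medskip

\noindent Subclaim 2: For each equipartition $\rho$ there are pairwise disjoint sets $J_i\subseteq R$ of size at most $w$ and continuations $q_i$, for $i<m$, such that $q_i\Vdash\rho(\dot b(k))\in J_i$.

\smallskip

Why? Suppose that $J_j$ has been chosen for $j<i$. Let $J=\bigcup_{j<i}J_j$ and $I=\rho^{-1}[J]$. Obtain $r''$ from $r'$ by removing from the tree $r'(0)$ all nodes $t$ with $|t|>k$ and $I\not\subseteq t(k)$. The norms at level $k$ of $r'(0)$ are at least $2^{-e}/(2M)$. So by \eqref{cover} and \eqref{few}, $r''$ is an $(F',k,\eps(\bar g')/(4M))$-large condition and $r'\leq_{F',k}r''$. It forces $I\subseteq\dot S_0(k)$, and hence by (C) it forces $\rho(\dot b(k))\in R\setminus J$.

Apply Lemma~\ref{1.5} to $r''$ and this name, with the identity on $R\setminus J$ as the colouring. Since $|F'|\leq k+1$, we get $J_i\subseteq R\setminus J$ of size at most $w$ and a condition $q_i\geq_{F',k}r''$ which forces $\rho(\dot b(k))\in J_i$ and is
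\[
\bigl(F',k,\eps(\bar g')/(8MR^w)\bigr)\text{-large}.
\]
As $8MR^w\leq M_{k+1}$, clause (iv) holds. For (v), fix $\xi\in F'$ and let $N'=\min(g'_\xi(k),g'_0(k))$ and $e'=\beta^{k-N'}$. Then $e'\geq e$, $8M\leq2^{e'}$ and $\beta\geq2w+2$. Therefore
\[
\frac{\eps(k,g'_\xi(k))}{8MR^w}\geq2^{-e'-e'-2we'}\geq2^{-\beta e'}=\eps(k,N'-1).
\]

\medskip

\noindent Subclaim 3: With probability at least $1-2^{-k}$, a uniformly chosen $a\in X_k$ has a continuation that forces $\dot b(k)\in a$.

\smallskip

Why? For each equipartition fix sets $J_i$ and conditions $q_i$ as in Subclaim 2. Choose an equipartition $\rho$ and a set $H\subseteq R$ of size $R/2$, uniformly and independently. The distribution of $a=\rho^{-1}[H]$ is invariant under permutations of $n_k$, so it is uniform on $X_k$. If one of the sets $J_i$ belonging to $\rho$ is included in $H$, then $q_i$ forces $\dot b(k)\in a$.

Fix $\rho$ and inspect the elements of $J_0,J_1,\dots$ one after another. By \eqref{few} there are at most $R/4$ of them. So, whatever the earlier outcomes were, the next element lies in $H$ with conditional probability at least $(R/2-R/4)/R=1/4$. Hence the probability that no $J_i$ is included in $H$ is at most
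\[
(1-4^{-w})^m\leq\exp(-k-1)\leq2^{-k}.
\]

\medskip

Now we let $k$ vary. Take $k_0\geq\max(k^*,3)$ so large that $p(0)$ is $(k_0,\eps(\cdot,2))$-large. Given $a\in X$, we try to define $k$-states $(r_k,F_k,\bar g^k)$ for $k\geq k_0$. We begin with $r_{k_0}=p$, $F_{k_0}=\{0\}$ and $g^{k_0}_0=2$. At step $k$ we take a task and let $F_{k+1}=F'$ and $\bar g^{k+1}=\bar g'$ be given by Subclaim 1. Then we let $r_{k+1}$ be a continuation that forces $\dot b(k)\in a(k)$. If there is none, we stop.

All choices are made by fixed choice functions. For the tasks, fix for each condition $r$ an enumeration of $(\supp(r)\cup\{0\})\times\omega$ in type $\omega$. Fix also a map $k\mapsto(i_k,j_k)$ from $[k_0,\omega)$ onto $[k_0,\omega)\times\omega$ with $i_k\leq k$. At step $k$ we use the $j_k$-th task of $r_{i_k}$.

The $k$-th state and the $k$-th task depend only on $a\uhr k$. So by Subclaim 3 the set of $a$ for which we ever stop has measure at most $\sum_{k\geq k_0}2^{-k}$. As $k_0$ can be arbitrarily large, the next subclaim finishes the proof.

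\medskip

\noindent Subclaim 4: If we never stop, then the $r_k$ have an upper bound in $P$.

\smallskip

Why? Let $\Gamma=\{0\}\cup\bigcup_k\supp(r_k)$. By the choice of the tasks, each $\xi\in\Gamma$ belongs to $F_k$ for all large $k$, and
\[
N_k(\xi)=\min\bigl(g^{k+1}_\xi(k),g^{k+1}_0(k)\bigr)-1
\]
tends to infinity with $k$. We define $q$ with support included in the countable set $\Gamma$, maintaining $q\uhr\xi\geq r_k\uhr\xi$ for all $k$. Limit steps and coordinates outside $\Gamma$ need no work. For $\xi\in\Gamma$ let $q(\xi)$ name $\bigcap_kr_k(\xi)$. By (iv), $q\uhr\xi$ forces that for all large $k$ this intersection has the same nodes of length at most $k+1$ as $r_{k+1}(\xi)$. So it is a tree, and by (v) its norms at level $k$ are at least $\eps(k,N_k(\xi))$. Thus it is forced to be in $Q$.
\end{proof}

\begin{conclusion}\label{2.3}
If $V$ satisfies CH, then $P$ forces $(\otimes)$.
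\end{conclusion}

\begin{proof}
We use the following standard facts on countable support iterations of length $\omega_2$ of proper forcings of size $2^{\aleph_0}$ over a model of CH (see \cite{Ab,Sh}). The iteration is proper and has the $\aleph_2$-chain condition. CH holds in $V[G_\alpha]$ for $\alpha<\omega_2$. If $\alpha\leq\omega_2$ has uncountable cofinality, then each real of $V[G_\alpha]$ appears at an earlier stage. For $\alpha<\omega_2$, the model $V[G]$ is an extension of $V[G_\alpha]$ by $P$ as defined in $V[G_\alpha]$, and the first generic branch of this extension is $S_\alpha$.

Let $\dot A$ name a non-null subset of $X$. For each $\gamma<\omega_2$, the chain condition and CH in $V[G_\gamma]$ give $\gamma'<\omega_2$ with two properties. First, $\dot A\cap V[G_\gamma]$ has a $P_{\gamma'}$-name. Second, it is forced that no null Borel set coded in $V[G_\gamma]$ covers $\dot A\cap V[G_{\gamma'}]$. Let $\alpha<\omega_2$ have cofinality $\omega_1$ and be closed under $\gamma\mapsto\gamma'$. Then $A'=A\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is non-null there.

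Let $B\subseteq Y$ be non-null in $V[G]$. Since $|S_\alpha(k)|/n_k\leq2^{-k-1}$, the Borel--Cantelli lemma gives $b\in B$ and $k^*$ such that $b(k)\notin S_\alpha(k)$ for $k\geq k^*$. In $V[G_\alpha]$ take a name $\dot b$ for $b$ and a condition $p$ in the remaining generic filter which forces this. The Main Lemma applies in $V[G_\alpha]$ to every $p'\geq p$, and $A'$ meets every set of measure one there. So densely many conditions above $p$ force, for some $a\in A'$, that $\dot b(k)\in a(k)$ for all large $k$. One of them is in the generic filter.
\end{proof}

\section{Toeplitz averages with measurable limits}\label{S3}

There is no more forcing in this section. Let $\Omega=X\times Y$, with the completed product measure $\mu$. It is a compact metrizable zero-dimensional space, and points have measure zero.

\begin{definition}\label{3.1}
Define $\Phi\colon\Omega\times\Omega\to{}^\omega2$ by
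\[
\Phi\bigl((a,b),(a',b')\bigr)(k)=1\quad\text{iff}\quad b'(k)\in a(k).
\]
Fix a continuous surjection $\psi\colon{}^\omega2\to\Omega$. Let $u_i$, $i\in\omega$, list the members of ${}^\omega2$ that are eventually zero. With addition modulo 2, let
\[
\theta_i(z,z')=\psi(\Phi(z,z')+u_i).
\]
Each $\theta_i\colon\Omega\times\Omega\to\Omega$ is continuous.
\end{definition}

\begin{lemma}\label{3.2}
Assume $(\otimes)$. If $D\subseteq\Omega$ is non-null and $v\in\Omega$, then $v=\theta_i(z,z')$ for some $z,z'\in D$ and some $i$.
\end{lemma}

\begin{proof}
Let $v=\psi(y)$. For $a\in X$ put $a^y(k)=a(k)$ if $y(k)=1$, and $a^y(k)=n_k\setminus a(k)$ otherwise. The map $a\mapsto a^y$ is a measure preserving homeomorphism of $X$. The projections $A\subseteq X$ and $B\subseteq Y$ of $D$ are non-null. By $(\otimes)$ for $\{a^y:a\in A\}$ and $B$, there are $z=(a,b)$ and $z'=(a',b')$ in $D$ with $b'(k)\in a^y(k)$ for all large $k$. Then $\Phi(z,z')$ differs from $y$ in only finitely many places.
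\end{proof}

The next lemma is the averaging step. It holds in ZFC.

\begin{lemma}\label{3.3}
There are continuous functions $f_n\colon\Omega\to[0,1]$ and positive integers $K_n\to\infty$ such that
\begin{itemize}
\item[$(\alpha)$] $\int f_n\,d\mu\leq1/K_n$,
\item[$(\beta)$] for each finite $F\subseteq\Omega$, infinitely many $f_n$ are equal to $1$ on $F$,
\item[$(\gamma)$] $f_n(\theta_i(z,z'))\geq\min(f_n(z),f_n(z'))-1/K_n$ for all $z,z'\in\Omega$ and $i<K_n$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{$K$-chain} is a sequence of clopen sets $U_1\subseteq\dots\subseteq U_K$ such that $\mu(U_K)\leq1/K$ and
\[
\theta_i[U_j\times U_j]\subseteq U_{j+1}\qquad\text{for }i<K\text{ and }1\leq j<K.
\]
Every finite set $F_1\subseteq\Omega$ is included in the first term of some $K$-chain. To see this, form the finite sets $F_{j+1}=F_j\cup\bigcup_{i<K}\theta_i[F_j\times F_j]$. Take a clopen $U_K\supseteq F_K$ of measure at most $1/K$. Then go downwards: given $U_{j+1}\supseteq F_{j+1}$, any sufficiently small clopen neighbourhood $U_j$ of $F_j$ will do, by continuity.

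Since $\Omega^K$ is compact, there are finitely many $K$-chains such that each set of at most $K$ points is included in the first term of one of them. List these chains, for all $K\geq1$, as $\langle U^n_1,\dots,U^n_{K_n}\rangle$, $n\in\omega$. Then $K_n\to\infty$. The values of the characteristic functions of the $U^n_j$ at a point $z$ form a sequence of zeroes and ones. We multiply it with the Toeplitz matrix whose $n$-th row has the entries $1/K_n$ on the $n$-th block:
\[
f_n(z)=\frac1{K_n}\sum_{j=1}^{K_n}\mathbf 1_{U^n_j}(z).
\]
Clauses $(\alpha)$ and $(\beta)$ are immediate. For $(\gamma)$ let $\min(f_n(z),f_n(z'))=s/K_n$. We may assume $s\geq2$. Then $z,z'\in U^n_{K_n-s+1}$. So $\theta_i(z,z')\in U^n_{K_n-s+2}$, and on this set $f_n\geq(s-1)/K_n$.
\end{proof}

To pass from ultrafilters to arbitrary functionals we need that measure algebras of size at most $2^{\aleph_0}$ are $\sigma$-linked; see Dow and Stepr\=ans \cite{DS}. We include a proof of the form that we use.

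\begin{fact}\label{3.4}
Let $\nu$ be a probability measure, let $|D|\leq2^{\aleph_0}$, and let $\nu(W_z)>0$ for $z\in D$. Then $D$ is the union of countably many sets $D'$ such that $W_z\cap W_{z'}\neq\emptyset$ for all $z,z'\in D'$.
\end{fact}

\begin{proof}
We may assume that $\nu(W_z)\geq\delta>0$ for all $z$. The vectors $d_z=\mathbf 1_{W_z}-\nu(W_z)$ in $L^2(\nu)$ have norm at most 1. Their closed span has an orthonormal basis $\langle e_x:x\in I\rangle$ with $I\subseteq{}^\omega2$. Choose finite rational combinations $d'_z=\sum_{x\in I_z}c_{z,x}e_x$ with $\|d_z-d'_z\|_2<\delta^2/4$. Choose $n_z$ such that the sequences $x\uhr n_z$, $x\in I_z$, are distinct. We divide $D$ according to the value of
\[
\bigl(n_z,\{(x\uhr n_z,c_{z,x}):x\in I_z\}\bigr).
\]
There are countably many classes. If $z$ and $z'$ are in the same class, then $c_{z,x}=c_{z',x}$ for $x\in I_z\cap I_{z'}$. So $\langle d'_z,d'_{z'}\rangle\geq0$, and
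\[
\nu(W_z\cap W_{z'})=\nu(W_z)\nu(W_{z'})+\langle d_z,d_{z'}\rangle\geq\delta^2-\tfrac34\delta^2>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{3.5}
Assume $(\otimes)$. Let $\varphi(z)=\langle f_n(z):n\in\omega\rangle$, with $f_n$ from Lemma~\ref{3.3}. If $x^*\in(\ell^\infty)^*$ vanishes on $c_0$, then $x^*\circ\varphi$ is constant $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $\omega^*$ be the compact space of free ultrafilters on $\omega$, and write $f_{\mathcal U}(z)=\lim_{\mathcal U}f_n(z)$. For fixed $z$ this is continuous in $\mathcal U$. By \ref{3.3}$(\gamma)$,
\begin{equation}\label{closed}
f_{\mathcal U}(\theta_i(z,z'))\geq\min(f_{\mathcal U}(z),f_{\mathcal U}(z'))
\end{equation}
for all $\mathcal U\in\omega^*$ and all $i,z,z'$. Since $\ell^\infty/c_0=C(\omega^*)$, the functional $x^*$ is a linear combination of two Radon probability measures on $\omega^*$. So it suffices to consider
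\[
g(z)=\int f_{\mathcal U}(z)\,d\nu(\mathcal U)
\]
for one such measure $\nu$.

Fix $v\in\Omega$. We claim that $D=\{z:g(z)>g(v)\}$ is null. For $z\in D$ the open set
\[
W_z=\{\mathcal U\in\omega^*:f_{\mathcal U}(z)>f_{\mathcal U}(v)\}
\]
has positive $\nu$-measure. If $D$ is non-null, then Fact~\ref{3.4} gives a non-null $D'\subseteq D$ such that any two of the sets $W_z$, $z\in D'$, meet. By Lemma~\ref{3.2}, $v=\theta_i(z,z')$ for some $i$ and some $z,z'\in D'$. Any $\mathcal U\in W_z\cap W_{z'}$ now contradicts \eqref{closed}. This proves the claim.

Apply the claim to points $v_j$, $j\in\omega$, with $g(v_j)\to\inf g$. It follows that $g=\inf g$ almost everywhere.
\end{proof}

\begin{conclusion}\label{3.6}
Assume $(\otimes)$. Then
\begin{itemize}
\item[(a)] there are Borel functions $f_n\colon[0,1]\to[0,1]$ satisfying (1), (2) and (3) of the Main Theorem,
\item[(b)] $\ell^\infty$ fails the Lebesgue PIP,
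\item[(c)] there is a separable, convex, pointwise compact set of Lebesgue measurable functions from $[0,1]$ to $[0,1]$ on which the integral is not pointwise continuous.
\end{itemize}
\end{conclusion}

\begin{proof}
(a) On $\Omega$, clause (1) is \ref{3.3}$(\alpha)$ and clause (3) is Lemma~\ref{3.5}. By \ref{3.3}$(\beta)$, some free ultrafilter $\mathcal U$ contains all the sets $\{n:f_n(z)=1\}$, $z\in\Omega$. This gives (2). Finally, we compose with a measure preserving Borel isomorphism from $[0,1]$ onto $\Omega$, which exists because $\mu$ vanishes on points \cite[17.41]{Ke}.

(b) Every member of $(\ell^\infty)^*$ is the sum of a member of $\ell^1$ and a functional that vanishes on $c_0$. Composed with $\varphi$, the first gives a Borel function and the second an almost everywhere constant one. So $\varphi$ is scalarly measurable. Suppose that $x\in\ell^\infty$ is its Pettis integral over $[0,1]$. The coordinate functionals give $x(n)=\int f_n$, so $\lim_{\mathcal U}x(n)=0$ by (1). The functional $\lim_{\mathcal U}$ gives
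\[
\lim\nolimits_{\mathcal U}x(n)=\int_0^1\lim\nolimits_{\mathcal U}f_n(t)\,dt=1
\]
by (2). This is a contradiction.

(c) The positive functionals of norm one on $\ell^\infty$ form a convex weak$^*$ compact set, in which the rational convex combinations of the coordinate functionals are dense. Its image under $x^*\mapsto x^*\circ\varphi$ is separable, convex and pointwise compact, and it consists of measurable functions. It contains the $f_n$ and their cluster point 1. By (1), the integral is discontinuous at this point.
\end{proof}

Conclusions~\ref{2.3} and~\ref{3.6} prove the Main Theorem. With the theorem of Fremlin and Talagrand quoted in the introduction we obtain:

\begin{conclusion}\label{3.7}
If ZFC is consistent, then the statement ``$\ell^\infty$ has the Lebesgue PIP'' is independent of ZFC.
\end{conclusion}

\begin{remark}
Stability has a further consequence \cite{Ta}: under Talagrand's assumption, the pointwise closed convex hull of a separable, uniformly bounded, pointwise compact set of Lebesgue measurable functions consists of measurable functions. Our example has this property, and we do not decide whether it is provable in ZFC.
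\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{DS} A. Dow and J. Stepr\=ans, \emph{The $\sigma$-linkedness of the measure algebra}, Canad. Math. Bull. 37 (1994), 42--45.

\bibitem{Ed} G. A. Edgar, \emph{Measurability in a Banach space, II}, Indiana Univ. Math. J. 28 (1979), 559--579.

\bibitem{Fr} D. H. Fremlin, \emph{Pointwise compact sets of measurable functions}, Manuscripta Math. 15 (1975), 219--242.

\bibitem{FT} D. H. Fremlin and M. Talagrand, \emph{A decomposition theorem for additive set-functions, with applications to Pettis integrals and ergodic means}, Math. Z. 168 (1979), 117--142.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

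\bibitem{MS} H. Mildenberger and S. Shelah, \emph{The splitting number can be smaller than the matrix chaos number}, Fund. Math. 171 (2002), 167--176.

\bibitem{RS} A. Ros\l anowski and S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. 141 (1999), no.~671.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, 2nd edition, Springer, 1998.

\bibitem{SF} S. Shelah and D. H. Fremlin, \emph{Pointwise compact and stable sets of measurable functions}, J. Symbolic Logic 58 (1993), 435--455; arXiv:math/9209218.

\bibitem{Ta} M. Talagrand, \emph{Pettis integral and measure theory}, Mem. Amer. Math. Soc. 51 (1984), no.~307.

\end{thebibliography}

\end{document}
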